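\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{booktabs}
\usepackage{enumitem}
\setlist{topsep=0.5em,itemsep=0.2em,parsep=0pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\DI}{\mathsf{DI}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wD}{\widetilde D}
\newcommand{\Index}{\textsc{Index}}

\title{A Dichotomy for Streaming Kernel Density Statistics\\ in High Dimensions}
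\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Similarity-aware statistics replace the frequency of a stream item by its kernel density $D_i$ and ask for the moments $M_p=\sum_i D_i^p$. The case $p=-1$ is the diversity index. General similarity functions require linear space in one pass. Zhang~\cite{Zhang26a} obtained sublinear space for the Gaussian kernel in fixed dimension and asked which kernels allow it. We answer this question for monotone radial kernels $f(\norm{x-y})$ in unrestricted dimension and for all real $p\ge-1$, $p\ne0$, under a mild regularity condition when $p>1$. The answer depends on one number, $\kappa=\limsup_{r\to\infty}\ln f(\sqrt2r)/\ln f(r)$. If $\kappa<\infty$ and $p(1-1/\kappa)<1$, then storing $O(\eps^{-2}n^{1-c})$ points gives a $(1+\eps)$-approximation in every dimension, for some $c>0$. Otherwise, even a constant-factor approximation needs almost linear space in dimension $O(\log n)$. In particular, $O(\eps^{-2}n^{0.98})$ points suffice for the Gaussian diversity index in any dimension and $\Omega(n^{0.8})$ bits are necessary, while the Gaussian moments with $p\ge2$ need linear space. For integer moments we also characterize all translation-invariant similarities that vanish at infinity, and we find the dimension, including its leading constant, at which the Gaussian moments with $p\ge3$ become hard.
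\end{abstract}

\section{Introduction}
\label{sec:intro}

A collection of texts or images can be highly redundant without containing two identical items. To measure such redundancy, Liu and Zhang~\cite{LZ26} proposed streaming statistics in which items count toward each other's frequencies in proportion to their similarity. The items are typically embedding vectors with hundreds or thousands of coordinates, so the dimension is much larger than the logarithm of the stream length. This paper determines which of these statistics can be estimated in small space in that regime.

A \emph{similarity function} on a set $\mathcal U$ is a symmetric map $K:\mathcal U\times\mathcal U\to[0,1]$ with $K(x,x)=1$. For a stream $P=(x_1,\ldots,x_n)$, write
$$
K_{ij}:=K(x_i,x_j),\qquad D(z):=\sum_{j\in[n]}K(z,x_j),\qquad D_i:=D(x_i),\qquad M_p(P):=\sum_{i\in[n]}D_i^p .
$$
We call $D_i\in[1,n]$ the \emph{density} of $x_i$, and $\DI:=M_{-1}$ the \emph{diversity index}. When $K$ is equality, $M_p$ is the frequency moment $F_{p+1}$. The natural range is therefore $p\ge-1$, with $M_0=n$ trivial.

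For general $K$, one-pass estimation of $\DI$ or of any $M_p$ with $p>0$ takes $\Omega(n)$ bits~\cite{LZ26}, and for $\DI$ a second pass does not help~\cite{Zhang26c}. Zhang~\cite{Zhang26a} showed that the Gaussian kernel in a fixed dimension $d$ is easier: $\eps^{-2d-4}\log^{O(d)}(n/\eps)$ words suffice for $\DI$, and $O_{p,d}(\eps^{-2}n^{1-1/(p+1)}\log n)$ words suffice for integer $p>1$. Both results rest on volume arguments that lose a factor exponential in $d$. The first bound, for example, exceeds $n$ once $d\ge\frac12\log n$. That paper ends by asking for a characterization of the kernels for which sublinear space is possible.

We give such a characterization, and it shows that the statistics behave very differently as the dimension grows. The Gaussian diversity index stays sublinear in every dimension. The Gaussian moments with $p\ge2$ become as hard as they are for arbitrary similarities.

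\vspace{2mm}
\noindent{\bf Radial kernels and the decay index.\ }
A \emph{profile} is a nonincreasing function $f:[0,\infty)\to[0,1]$ such that $f(0)=1$, $f(r)\to0$ as $r\to\infty$, and $f(r)>0$ for some $r>0$. The last condition excludes only the equality kernel. The associated kernel on $\R^d$ is $K_f(x,y):=f(\norm{x-y})$, with the Euclidean norm. It need not be positive definite. For $b>1$, let
$$
\kappa_f(b):=\limsup_{r\to\infty}\frac{\ln f(br)}{\ln f(r)}\in[1,\infty],
$$
with $\kappa_f(b):=\infty$ if $f$ vanishes somewhere. The \emph{decay index} of $f$ is $\kappa:=\kappa_f(\sqrt2)$. The function $\kappa_f$ is nondecreasing and satisfies $\kappa_f(bb')\le\kappa_f(b)\kappa_f(b')$, so it is finite either everywhere or nowhere. We call $f$ \emph{regular} if $\kappa=\infty$ or $\kappa_f$ is continuous at $\sqrt2$. All profiles in Table~\ref{tab:kernels} are regular.

\vspace{2mm}
\noindent{\bf Conventions.\ }
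Streams are insertion-only, and their length is given in advance. Upper bounds count stored points, each with $O(1)$ words of bookkeeping; in $\R^d$ a point takes $d$ words. Our algorithms access points only by evaluating $K$. Hidden constants may depend on $p$, on the profile and on other parameters declared fixed, but never on $d$.

For $0<\eps<1/2$, a $(1+\eps,\delta)$-approximation has relative error at most $\eps$ with probability at least $1-\delta$. In proofs it suffices to get relative error $O(\eps)$ with probability $0.9$ for all large $n$, and to bound the expected number of points ever stored. One then rescales $\eps$, aborts any run that exceeds ten times this bound, and takes the median of $O(\log\frac1\delta)$ runs.

Lower bounds count bits. They apply to one-pass algorithms that, on streams of at most $n$ points, return an \emph{$\alpha$-approximation} (a value within a factor $\alpha$ of the truth) with probability $2/3$. Here $\alpha\ge1$ is an arbitrary fixed constant. Each family of hard instances uses only $n^{O(1)}$ different points, so on these instances a point can be stored in $O(\log n)$ bits.

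\vspace{2mm}
\noindent{\bf Our results.\ }
The main result is the following dichotomy.

\begin{theorem}
\label{thm:main}
Fix a profile $f$ with decay index $\kappa$ and a real number $p\ge-1$, $p\ne0$. If $p>1$, assume that $f$ is regular.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa<\infty$ and $p(1-1/\kappa)<1$, then there are a constant $c>0$ and a one-pass algorithm that, in every dimension, outputs a $(1+\eps,\delta)$-approximation to $M_p$ under $K_f$ while storing $O(\eps^{-2}n^{1-c}\log\frac1\delta)$ points.
\item Otherwise, for every fixed $\zeta>0$ and infinitely many $n$, an $\alpha$-approximation to $M_p$ under $K_f$ requires $\Omega(n^{1-\zeta})$ bits in dimension $O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{@{}lcl@{}}
\toprule
\textbf{Kernel} & \textbf{Decay index} & \textbf{Moments with space $n^{1-\Omega(1)}$}\\
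\midrule
Rational quadratic $(1+r^2)^{-\beta}$ & $1$ & all $p\ge-1$\\
Exponential $e^{-r}$, Mat\'ern & $\sqrt2$ & $-1\le p<2+\sqrt2$\\
Gaussian $e^{-r^2/(2\sigma^2)}$ & $2$ & $-1\le p<2$\\
Power exponential $e^{-r^\beta}$ & $2^{\beta/2}$ & $-1\le p<1/(1-2^{-\beta/2})$\\
Ball, triangular, Epanechnikov & $\infty$ & only $p=0$\\
\bottomrule
\end{tabular}
\caption{Theorem~\ref{thm:main} for common kernels in unrestricted dimension ($\beta>0$). Every other $p\ge-1$ requires almost linear space.}
\label{tab:kernels}
\end{table}

The Gaussian is the worst case among positive definite radial kernels. Indeed, if $f$ is continuous and $K_f$ is positive definite in every dimension, then $f(r)=\int_0^\infty e^{-sr^2}d\mu(s)$ for a probability measure $\mu$~\cite{Sch38}. Jensen's inequality gives $f(br)\ge f(r)^{b^2}$, that is, $\kappa_f(b)\le b^2$. Hence $\kappa\le2$, and $f$ is regular by submultiplicativity. So case (i) holds for every such kernel and every nonzero $p\in[-1,2)$.

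We also prove the following more specific results.
\begin{itemize}
\item \emph{Diversity index.} For the Gaussian kernel, $O(\eps^{-2}n^{0.98}\log\frac1\delta)$ points suffice in every dimension (Theorem~\ref{thm:DI}), and $\Omega(n^{4/5})$ bits are necessary in dimension $O(\log^3n)$ (Theorem~\ref{thm:DI-lb}). With a different exponent, the algorithm works for $f(\dist(x,y))$ in \emph{every metric space}, provided that $\kappa<\infty$.

\item \emph{Positive density moments.} Our algorithm covers noninteger $p$ (Theorem~\ref{thm:Mp}). For the Gaussian kernel and $p\ge2$, the lower bound is $\Omega(n)$ (Theorem~\ref{thm:Mp-lb}).

\item \emph{Integer moments for general similarities.} Let $\iota$ be the largest relative increase in $M_p$ that one extra point can cause, capped at $1$. For every translation-invariant similarity that vanishes at infinity, in any dimension, the space needed for constant accuracy lies between $\Omega(n\iota^2/\log n)$ bits and $O(1+n\iota)$ points (Theorem~\ref{thm:general}). As a consequence, for each integer $p\ge3$ the Gaussian moment passes from $n^{1-\Omega(1)}$ to almost linear space at dimension $c_p\ln n$, for an explicit constant $c_p$ (Theorem~\ref{thm:critical}).
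\end{itemize}

\subsection{Related Work}

\paragraph{Similarity-aware statistics.}
For arbitrary similarities, \cite{LZ26} gives sublinear algorithms that use three passes for $\DI$ and two passes for $M_p$. We borrow their witness sample, which separates points of high and low density. The difficulty in one pass is to treat the low-density points without reading the stream again. For cosine similarity, the one-pass bounds of~\cite{Zhang26b} are polynomial in $d$ and rely on the low rank of the Gram matrix, which radial kernels lack. The Gaussian $M_1$ is a squared Hilbert-space norm and has a much smaller sketch than our general bound gives~\cite{Zhang26a}. Our \Index{} reductions build on two earlier gadgets: the cloud of probes around a queried cluster in~\cite{Zhang26a}, and the orthonormal suffix used for the cosine $M_2$ in~\cite{Zhang26b}.

\paragraph{Classical streaming statistics.}
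Alon, Matias and Szegedy~\cite{AMS99} estimate $F_k$ by writing it as a telescoping sum over suffixes and sampling a term. We apply this idea to a function of overlapping neighborhoods. Zero-one laws for sums $\sum_a g(f_a)$ of ordinary frequencies appear in~\cite{BO10,BCWY16}. There the similarity is equality and $g$ varies, whereas we vary the similarity. The reduction in Section~\ref{sec:general-lb} combines multiparty disjointness with a final index query, as in~\cite{BCWY16}.

\paragraph{Kernel sums and density estimation.}
Dimension-free coresets approximate each density with additive error $\eps n$~\cite{KL19}. This says nothing about densities of constant size, which may dominate $\DI$. Data structures for relative error treat near and far points separately~\cite{CKNS20}, as we do, but need at least linear space at such densities. The decay of a kernel is known to govern the \emph{running time} of high-dimensional kernel problems~\cite{BCIS18,ACSS20}, where polynomially decaying kernels are an easy class. The boundary for streaming space is different, and it depends on $p$.

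\paragraph{Diversity measures.}
The Leinster--Cobbold diversity~\cite{LC12} of order $q\ge0$, $q\neq1$, of the uniform distribution on $P$ equals $(n^{-q}M_{q-1})^{1/(1-q)}$. Theorem~\ref{thm:main} therefore classifies these diversities as well.

\section{Diversity Index}
\label{sec:DI}

Our algorithm needs only a weak triangle inequality for the similarity.

\begin{definition}
For $A\ge1$, a similarity $K$ is \emph{$A$-transitive} if there is a constant $s_0\in(0,1)$ such that, for all $0<s\le s_0$, the inequalities $K(x,y)\ge s$ and $K(y,z)\ge s$ imply $K(x,z)\ge s^A$.
\end{definition}

\begin{theorem}
\label{thm:DI}
Let $K$ be $A$-transitive and let $-1\le p<0$. There is a one-pass algorithm that outputs a $(1+\eps,\delta)$-approximation to $M_p(P)$ and stores $O(\eps^{-2}n^{1-\gamma}\log n\log\frac1\delta)$ points, where $\gamma=\frac{1}{(2A^2+6)(A+2)^2}$. For the Gaussian kernel in any dimension, one can take $\gamma=1/49$.
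\end{theorem}

\noindent{\bf Algorithmic overview.\ }
Let $T=n^\gamma$, and call two points neighbors if their similarity is at least $1/T$. A uniform sample of rate about $1/T$ estimates every density above $T$. It also estimates the part of every density that comes from non-neighbors. What remains is the contribution of the neighbors of the low-density points. Sampling such a point is of no use, because some of its neighbors have already passed.

We sample increments instead. Imagine inserting the points from last to first. When $x_t$ is inserted, the neighbor sums that change belong to later neighbors of $x_t$, and they depend only on later points within two steps of $x_t$. All these points can be collected once $x_t$ is sampled. Transitivity shows that there are only $T^{O(1)}$ of them whenever they matter.

This estimator is accurate if $\DI$ exceeds a suitable power of $T$. For the remaining streams we run a deterministic filter. Either it retains all neighbors of all low-density points, or it certifies that $\DI$ is large.

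\subsection{Transitivity and Witness Samples}
\label{sec:witness}

\begin{lemma}
\label{lem:transitive}
If the profile $f$ has $\kappa<\infty$, then in every metric space $f(\dist(x,y))$ is $A$-transitive for each $A>\kappa_f(2)$, with $s_0$ depending only on $f$ and $A$. The Gaussian kernel is $4$-transitive.
\end{lemma}

\begin{proof}
Choose $r_0$ such that $f(r_0)<1$ and $f(2r)\ge f(r)^A$ for all $r\ge r_0$. For the Gaussian, $A=4$ works with any $r_0>0$. Put $s_0=f(r_0)$. If $s\le s_0$ and $K(x,y),K(y,z)\ge s$, then $r:=\max\{r_0,\dist(x,y),\dist(y,z)\}$ satisfies $f(r)\ge s$. Thus $K(x,z)\ge f(2r)\ge s^A$.
\end{proof}

In this subsection and the next, $p$ is any fixed real number, $K$ is $A$-transitive, and $T\ge1/s_0$. Write $i\sim j$ if $K_{ij}\ge1/T$; in particular $i\sim i$. A position $t$ is \emph{exposed} if $t\sim i$ for some $i$ with $D_i\le4T$.

\begin{lemma}
\label{lem:cap}
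If $t$ is exposed, then at most $B:=4T^{A^2+1}$ positions $j$ satisfy $K_{tj}\ge T^{-A}$. For the Gaussian kernel, with $A=4$, the same holds with $B:=4T^{10}$.
\end{lemma}

\begin{proof}
Let $i\sim t$ with $D_i\le4T$. By transitivity, each such $j$ has $K_{ij}\ge T^{-A^2}$, and these values sum to at most $4T$. For the Gaussian kernel, $\sqrt{\log_T(1/K)}$ is a metric, so in fact $K_{ij}\ge T^{-(1+2)^2}=T^{-9}$.
\end{proof}

Let $q:=C\eps^{-2}T^{-1}\ln n$ for a large constant $C$. If $q\ge1$ we can afford to store the stream, so assume $q<1$. The \emph{witness sample} $R$ contains each position independently with probability $q$. Define
$$
F_i:=\sum_{j\not\sim i}K_{ij},\qquad
\widehat F_i:=\frac1q\sum_{j\in R,\ j\not\sim i}K_{ij},\qquad
\widehat D_i:=\frac1q\sum_{j\in R}K_{ij}.
$$
At the end of the stream, $\widehat F_i$ and $\widehat D_i$ can be computed for any stored point $x_i$. Let $L:=\{i:\widehat D_i\le2T\}$ be the set of \emph{light} positions, and let $H:=[n]\setminus L$. Set
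$$
\wD_i:=\begin{cases}\widehat D_i & i\in H,\\ \widehat F_i+\sum_{j\sim i}K_{ij} & i\in L,\end{cases}
\qquad\qquad \widetilde M:=\sum_{i\in[n]}\wD_i^{\,p}.
$$

\begin{lemma}
\label{lem:witness}
With probability at least $0.99$ over $R$, the following event $\cE$ holds: $D_i\le4T$ for all $i\in L$, and $\wD_i=(1\pm\eps)D_i$ for all $i\in[n]$. On $\cE$, we have $\widetilde M=(1\pm O(\eps))M_p$, and every neighbor of a light position is exposed.
\end{lemma}

\begin{proof}
If $X$ is a sum of independent variables in $[0,b]$ and $\E X\le\mu$, then Bernstein's inequality gives $\Pr[|X-\E X|>\eps\mu]\le2e^{-\eps^2\mu/(3b)}$. Apply this to $\widehat D_i$ with $b=1/q$ and $\mu=\max\{D_i,T\}$, and to $\widehat F_i$ with $b=1/(qT)$ and $\mu=D_i\ge1$. Each failure probability is at most $2n^{-C/3}$. So with probability $0.99$, all $i$ satisfy
$$
|\widehat D_i-D_i|\le\eps\max\{D_i,T\}\qquad\text{and}\qquad|\widehat F_i-F_i|\le\eps D_i .
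$$
The first inequality forces $D_i\le4T$ on $L$ and $D_i\ge T$ on $H$. It then gives $\wD_i=(1\pm\eps)D_i$ on $H$, and the second gives the same on $L$. The last two assertions follow from the definitions.
\end{proof}

\subsection{Suffix Increments}
\label{sec:suffix}

For $t\le i$, let $\wD_i^{(t)}$ be the version of $\wD_i$ that ignores neighbors before position $t$:
$$
\wD_i^{(t)}:=\widehat D_i\quad(i\in H),\qquad\qquad
\wD_i^{(t)}:=\widehat F_i+\sum_{j\ge t,\ j\sim i}K_{ij}\quad(i\in L).
$$
The set $L$ and the values $\widehat D_i,\widehat F_i$ always refer to the whole stream. Note that $1\le\wD_i^{(t)}\le\wD_i^{(1)}=\wD_i$. The \emph{increment} at position $t$ is
\begin{equation}
\label{eq:increment}
\Delta_t:=\bigl(\wD_t^{(t)}\bigr)^p+\sum_{i>t,\ i\in L,\ i\sim t}\Bigl[\bigl(\wD_i^{(t)}\bigr)^p-\bigl(\wD_i^{(t+1)}\bigr)^p\Bigr].
\end{equation}
The bracket would vanish for $i\in H$ or $i\not\sim t$. Hence the terms belonging to a fixed $i$ telescope to $\wD_i^{\,p}$, and
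\begin{equation}
\label{eq:telescope}
\sum_{t\in[n]}\Delta_t=\widetilde M .
\end{equation}

Independently of $R$, make each position an \emph{anchor} independently with probability $\pi:=C\eps^{-2}/(TB)\le q$. Let $Q$ be the set of anchors. Each $t\in Q$ has a \emph{buffer} that collects the pairs $(j,x_j)$ with $j\ge t$ and $K_{tj}\ge T^{-A}$. If more than $B$ pairs qualify, the buffer \emph{overflows} and stops collecting. The \emph{suffix estimator} is
$$
\widehat M:=\frac1\pi\sum_{t\in Q}\Delta_t .
$$

\begin{lemma}
\label{lem:suffix}
The sample $R$ and the buffers hold $O(\eps^{-2}(n/T)\log n)$ points in expectation, and on $\cE$ they determine $\widehat M$. Suppose that, whenever $\cE$ holds,
\begin{equation}
\label{eq:variance}
\max_t|\Delta_t|\cdot\sum_t|\Delta_t|=O\Bigl(\frac{M_p^2}{TB}\Bigr),
\end{equation}
with a constant independent of $C$. Then, for $C$ large enough, $\widehat M$ is computed correctly and equals $(1\pm O(\eps))M_p$ with probability at least $0.98$.
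\end{lemma}

\begin{proof}
The expected number of points is at most $nq+n\pi B$. Now fix $R$ such that $\cE$ holds, and let $t\in Q$.

If the buffer of $t$ overflows, then $t$ is not exposed, by Lemma~\ref{lem:cap}. So $t$ has no light neighbor and is not light itself, and $\Delta_t=\widehat D_t^{\,p}$. If it does not overflow, then it contains every $i\ge t$ with $i\sim t$. By transitivity it also contains every $j\ge t$ that is a neighbor of such an $i$. Together with $R$, these points determine every quantity in~\eqref{eq:increment}.

Given $R$, the increments are fixed numbers. By~\eqref{eq:telescope}, $\widehat M$ has mean $\widetilde M$. Its variance is at most $\pi^{-1}\sum_t\Delta_t^2=O(\eps^2M_p^2/C)$. Chebyshev's inequality and Lemma~\ref{lem:witness} finish the proof.
\end{proof}

\subsection{A Filter for Streams of Low Diversity}

Let $T=n^\gamma$ with $\gamma$ as in Theorem~\ref{thm:DI}, and let $N:=\lceil n/T\rceil$. We use two more parameters:
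$$
(\theta,W):=\bigl(5n^{1-1/(A+2)},\,B\bigr)\ \text{ in general},\qquad
(\theta,W):=\bigl(4T^{14},\,4T^2\bigr)\ \text{ for the Gaussian kernel}.
$$
The \emph{filter} is a set $I$ of stored positions, initially empty. An arriving position $t$ is added to $I$ if $|I|<N$ and $1+\sum_{j\in I}K_{tj}\le\theta$. The filter is \emph{full} if $|I|=N$ at the end of the stream. If it is not full, then it contains every $t$ with $D_t\le\theta$. Charging each pair to its later element gives
\begin{equation}
\label{eq:energy}
\sum_{i,j\in I}K_{ij}\le2N\theta .
\end{equation}

The Gaussian kernel is positive definite, so $K(x,y)=\langle\varphi(x),\varphi(y)\rangle$ for unit vectors $\varphi(x)$ in a Hilbert space. For this kernel, Cauchy--Schwarz gives, for every point $z$ and all real weights $a_i$,
\begin{equation}
\label{eq:psd}
\Bigl(\sum_i a_iK(z,x_i)\Bigr)^2\le\sum_{i,j}a_ia_jK_{ij}.
\end{equation}

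\begin{lemma}
\label{lem:filter}
For all sufficiently large $n$:
\begin{enumerate}[label=(\alph*)]
\item every position $t$ satisfies $\sum_{i\sim t,\ D_i\le4T}K_{it}\le W$;
\item every exposed position $t$ satisfies $D_t\le\theta$;
\item if the filter is full, then $\DI(P)=\Omega(T^2BW)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the filter is full, Cauchy--Schwarz gives
\begin{equation}
\label{eq:DI-from-I}
\DI(P)\ge\sum_{i\in I}\frac1{D_i}\ge\frac{N^2}{\sum_{i\in I}D_i}\ge\frac{N^2}{n\max_{j\in[n]}\sum_{i\in I}K_{ij}} .
\end{equation}

\emph{General case.} (a) The sum is empty unless $t$ is exposed, and then it has at most $B$ terms by Lemma~\ref{lem:cap}.

(b) Put $s:=n^{-1/(A+2)}$, so that $s\le1/T$ and $\theta=5ns=5s^{-A-1}$. Let $i\sim t$ with $D_i\le4T$. Every $j$ with $K_{tj}\ge s$ has $K_{ij}\ge s^A$, so there are at most $4Ts^{-A}\le4ns$ such $j$. The other positions contribute at most $ns$ to $D_t$.

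(c) Put $u:=(Ts)^{1/(A+2)}$, which is at most $s_0$ for large $n$. Fix $j$, and let $k$ be the number of $i\in I$ with $K_{ij}\ge u$. Any two of these have similarity at least $u^A$. By~\eqref{eq:energy} and $n\le NT$,
$$
k^2u^A\le10Nns\le10N^2Ts=10N^2u^{A+2}.
$$
Thus $k\le4Nu$ and $\sum_{i\in I}K_{ij}\le5Nu$. Now~\eqref{eq:DI-from-I} gives
$$
\DI(P)\ge\frac1{5Tu}\ge\frac{n^{1/(A+2)^2}}{5T^2}=\frac{T^{2A^2+4}}5=\frac{T^2BW}{80}.
$$

\emph{Gaussian case.} Here $n=T^{49}$. (a) Let $S$ be the index set of the sum and $w$ its value. Each term is at least $1/T$, so $|S|\le Tw$. By~\eqref{eq:psd}, $w^2\le\sum_{i\in S}D_i\le4T|S|\le4T^2w$.

(b) Let $i\sim t$ with $D_i\le4T$. From $\norm{x_i-x_j}^2\le\frac76\norm{x_t-x_j}^2+7\norm{x_i-x_t}^2$ we get $K_{ij}\ge K_{tj}^{7/6}T^{-7}$. By H\"older's inequality,
$$
D_t\le T^6\sum_jK_{ij}^{6/7}\le T^6n^{1/7}(4T)^{6/7}\le4T^{14}.
$$

(c) By~\eqref{eq:energy} and~\eqref{eq:psd}, $\sum_{i\in I}K_{ij}\le\sqrt{2N\theta}$ for every $j$. Since $N\ge T^{48}$, inequality~\eqref{eq:DI-from-I} gives $\DI(P)\ge N^{3/2}/(n\sqrt{2\theta})\ge T^{16}/\sqrt8$, whereas $T^2BW=16T^{14}$.
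\end{proof}

\subsection{Pseudocode and Proof of Theorem~\ref{thm:DI}}

Algorithm~\ref{alg:main} runs the filter and the suffix estimator side by side, together with a second uniform sample $R'$.

\begin{algorithm}[t]
\caption{One-pass estimator for $M_p$, $-1\le p<0$}
\label{alg:main}
\DontPrintSemicolon
\KwIn{A stream $x_1,\ldots,x_n$ and the parameters $A,T,B,\theta,N,q,\pi$.}
\KwOut{An estimate of $M_p(P)$.}
$R,R',Q,I\gets\emptyset$\;
\For{$j=1,\ldots,n$}{
  Independently add $j$ to $R$, $R'$ and $Q$ with probabilities $q$, $q$ and $\pi$\;
  \ForEach{$t\in Q$ with $K_{tj}\ge T^{-A}$}{
    \eIf{the buffer of $t$ has room}{add $(j,x_j)$ to it\;}{mark it as overflowed\;}
  }
  \lIf{$|I|<N$ and $1+\sum_{i\in I}K_{ij}\le\theta$}{add $j$ to $I$}
}
Use $R$ to compute $\widehat D_i$ and $\widehat F_i$ for every stored position $i$\;
\If{$|I|<N$}{
  \KwRet{$\sum_{i\in I\cap L}\bigl(\widehat F_i+\sum_{j\in I,\,j\sim i}K_{ij}\bigr)^p+q^{-1}\sum_{i\in R'\cap H}\widehat D_i^{\,p}$}\;
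}
\ForEach{$t\in Q$}{
  Set $\Delta_t\gets\widehat D_t^{\,p}$ if the buffer overflowed, and otherwise evaluate~\eqref{eq:increment} on the buffer\;
}
\KwRet{$\pi^{-1}\sum_{t\in Q}\Delta_t$}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:DI}]
The algorithm stores $O(\eps^{-2}(n/T)\log n)$ points in expectation. Whether the filter is full depends only on the stream. Since $-1\le p<0$ and $1\le D_i\le n$, we have $M_p\ge\DI$ and $M_p\ge n^{1+p}$. Assume that $\cE$ holds.

\emph{The filter is not full.} By Lemma~\ref{lem:filter}(b), $I$ contains every exposed position, and hence all light positions and all their neighbors. The first sum in the output is therefore exactly $\sum_{i\in L}\wD_i^{\,p}$. Given $R$, the second is an unbiased estimate of $\sum_{i\in H}\wD_i^{\,p}$. Each term of the latter sum is at most $T^p\le n^{1+p}/T\le M_p/T$. So the variance is at most $q^{-1}(M_p/T)\widetilde M=O(\eps^2M_p^2/C)$, and Chebyshev's inequality applies.

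\emph{The filter is full.} We verify~\eqref{eq:variance}. On $[1,\infty)$, the function $y\mapsto y^p$ is decreasing and $1$-Lipschitz, with values in $(0,1]$. The bracket in~\eqref{eq:increment} thus has absolute value at most $K_{it}$, and Lemma~\ref{lem:filter}(a) gives $|\Delta_t|\le1+W$. For a fixed light $i$, the brackets all have the same sign, so their absolute values add up to at most $1$. Also $|L|\le4T\cdot\DI$. Therefore
$$
\sum_t|\Delta_t|\le\sum_{i\in H}\wD_i^{\,p}+2|L|=O(TM_p).
$$
The left side of~\eqref{eq:variance} is then $O(TWM_p)$. This is $O(M_p^2/(TB))$, because $M_p\ge\DI=\Omega(T^2BW)$ by Lemma~\ref{lem:filter}(c). Lemma~\ref{lem:suffix} completes the proof.
\end{proof}

\subsection{A Polynomial Lower Bound for the Gaussian Kernel}
\label{sec:DI-lb}

In the \Index{} problem, Alice holds $X\in\{0,1\}^N$ and sends one message to Bob, who holds $i\in[N]$ and must output $X_i$. Success probability $2/3$ requires $\Omega(N)$ bits~\cite{KNR99}. In our reductions, the message is the memory of the streaming algorithm.

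\begin{theorem}
\label{thm:DI-lb}
An $\alpha$-approximation to the Gaussian diversity index in dimension $O(\log^3n)$ requires $\Omega(n^{4/5})$ bits.
\end{theorem}

\noindent{\bf Proof intuition.\ }
Bob tests for one of Alice's clusters by placing probes near it. Alice's other clusters would normally contribute more diversity than the probes do. Bob suppresses them with many copies of one point, placed so that it is much closer to those clusters than to the probes. Flooding of this kind is used for other similarities in~\cite{Zhang26b,Zhang26c}.

\begin{proof}
Let $T:=\lfloor(n/3)^{1/30}\rfloor$, and rescale so that $K(x,y)=T^{-\norm{x-y}^2}$. Let $C$ be a large integer depending on $\alpha$, and let $N:=\lfloor T^{24}/C^2\rfloor$. Take orthonormal vectors $e_1,\ldots,e_{2N},g_1,\ldots,g_{T^{10}}$.

For each $j\in[N]$, Alice inserts $CT^6$ copies of $3e_{2j-X_j}$, at most $T^{30}/C$ points in all. Bob sets $e:=e_{2i-1}$. He inserts the $T^{10}$ \emph{probes} $4e+\sqrt5g_\ell$ and $T^{30}$ copies of $-e$. The stream has at most $n$ points, and it contains $3e$ exactly when $X_i=1$. For $e_k\ne e$, the squared distances are as follows.
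\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
two probes & probe, $3e$ & probe, $3e_k$ & probe, $-e$ & $-e$, $3e_k$\\
\midrule
$10$ & $6$ & $30$ & $30$ & $10$\\
\bottomrule
\end{tabular}
\end{center}

If $X_i=0$, every probe has density at most $4$, so $\DI\ge T^{10}/4$. If $X_i=1$, every probe has density at least $C$, and every copy of a point $3e_k\neq3e$ has density at least $T^{20}$. The copies of $3e$ contribute at most $1$ in total, as do the copies of $-e$. So $\DI\le2T^{10}/C+2$. The two cases differ by a factor $\Omega(C)$.

Over all inputs, the construction uses $n^{O(1)}$ points with squared distances $O(1)$. The Johnson--Lindenstrauss lemma~\cite{JL84} maps them into dimension $O(\log^3n)$ and changes squared distances by factors $1\pm1/\ln n$. Every similarity, and hence $\DI$, changes by at most an absolute constant factor. For $C$ large enough, an $\alpha$-approximation still reveals $X_i$. The space is therefore $\Omega(N)=\Omega(n^{4/5})$.
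\end{proof}

\section{Positive Density Moments}
\label{sec:Mp}

For $p>0$ there is a new obstacle: a single point of high density may dominate $M_p$. Whether this can happen depends on how many low-density points fit around one center.

\begin{definition}
A similarity $K$ has \emph{packing exponent} $\lambda\ge1$ if there is a constant $h$ such that, for every stream, every point $z$, and all $s\in(0,1]$ and $\theta>0$,
$$
|\{j:\ K(z,x_j)\ge s,\ D_j\le\theta\}|\le h\,\theta s^{-\lambda}.
$$
\end{definition}

\begin{theorem}
\label{thm:Mp}
Let $K$ be $A$-transitive with packing exponent $\lambda$, and let $p>0$ satisfy $p(1-1/\lambda)<1$. Put
$$
\eta:=\min\Bigl\{\frac1{p+1},\ 1-p\Bigl(1-\frac1\lambda\Bigr)\Bigr\},\qquad\gamma:=\frac{\eta}{2A^2+p+4}.
$$
There is a one-pass algorithm that outputs a $(1+\eps,\delta)$-approximation to $M_p(P)$ and stores $O(\eps^{-2}n^{1-\gamma}\log n\log\frac1\delta)$ points.
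\end{theorem}

\noindent{\bf Algorithmic overview.\ }
We use the suffix estimator alone. The filter is unnecessary because $M_p\ge n$. The increments are now nonnegative, so it suffices to show that each is a polynomially small fraction of $M_p$.

\subsection{Dimension-Free Regularity of Densities}

The next two lemmas take the place of the fixed-dimensional regularity lemmas in~\cite[Section~4.1]{Zhang26a}. The number $\sqrt2$ enters because, for $b>\sqrt2$, a Euclidean ball of radius $r$ holds only boundedly many points at mutual distance $br$, whatever the dimension.

\begin{lemma}
\label{lem:packing}
An $A$-transitive similarity has packing exponent $A$. If $f$ is regular and $\kappa<\infty$, then $K_f$ has packing exponent $\lambda$ for every $\lambda>\kappa$, with $h$ independent of the dimension.
\end{lemma}

\begin{proof}
Let $S$ be the set in the definition, and assume it is nonempty. In the transitive case, any $i,j\in S$ satisfy $K_{ij}\ge(ss_0)^A$. So $|S|(ss_0)^A\le\theta$.

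For the second claim, regularity gives $b>\sqrt2$ and $r_0>0$ such that $f(br)\ge f(r)^\lambda$ for all $r\ge r_0$. Let $r:=\max\{r_0,\max_{j\in S}\norm{x_j-z}\}$, so that $f(r)\ge sf(r_0)$. Choose a maximal family $y_1,\ldots,y_k$ of points indexed by $S$ whose pairwise distances exceed $br$. Then
$$
k(k-1)b^2r^2\le\sum_{i,j\in[k]}\norm{y_i-y_j}^2\le2k\sum_{i\in[k]}\norm{y_i-z}^2\le2k^2r^2,
$$
so $k\le b^2/(b^2-2)$. Every point indexed by $S$ lies within distance $br$ of some $y_i$. Since $D(y_i)\le\theta$, at most $\theta/f(br)$ stream points lie that close to $y_i$. Hence $|S|\le k\theta(sf(r_0))^{-\lambda}$.
\end{proof}

\begin{lemma}
\label{lem:max-density}
Under the assumptions of Theorem~\ref{thm:Mp}, every point $z$ satisfies $D(z)^p=O(M_p\,n^{-\eta}\log^pn)$.
\end{lemma}

\begin{proof}
Write $M:=M_p$, so that $n\le M\le n^{p+1}$. Let $m(s):=|\{j:K(z,x_j)\ge s\}|$. At most $M\theta^{-p}$ positions have density above $\theta$, so $m(s)\le h\theta s^{-\lambda}+M\theta^{-p}$. Taking $\theta=(Ms^\lambda)^{1/(p+1)}$ gives
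$$
s\,m(s)\le(h+1)\,M^{1/(p+1)}s^{1-\lambda p/(p+1)}.
$$
The right side is monotone in $s$. It equals $(h+1)M^{1/(p+1)}$ at $s=1$ and $(h+1)M^{1-1/\lambda}$ at $s=M^{-1/\lambda}$. Both values are at most $(h+1)M^{(1-\eta)/p}$. For $s<M^{-1/\lambda}$ we use $m(s)\le n\le M$. Thus
$$
D(z)=\int_0^1m(s)\,ds\le M^{1-1/\lambda}+(h+1)M^{(1-\eta)/p}\int_{M^{-1/\lambda}}^1\frac{ds}s=O\bigl(M^{(1-\eta)/p}\log n\bigr).
$$
Raise this to the power $p$ and use $M^{-\eta}\le n^{-\eta}$.
\end{proof}

\subsection{Algorithm and Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:Mp}]
Run the suffix estimator with $T=n^\gamma$ and $B=4T^{A^2+1}$, and assume that $\cE$ holds. Since $p>0$, all increments are nonnegative, and $\sum_t|\Delta_t|=\widetilde M=O(M_p)$. By Lemma~\ref{lem:cap}, the sum in~\eqref{eq:increment} has at most $B$ terms. Each is at most $\wD_i^{\,p}\le(8T)^p$. By Lemma~\ref{lem:max-density},
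$$
\Delta_t\le(2D_t)^p+B(8T)^p=O\bigl(M_p\,n^{-\eta}\log^pn+BT^p\bigr).
$$
The choice of $\gamma$ gives $TB\le4n^{\eta/2}$ and $T^{p+1}B^2\le16n\le16M_p$. Hence $\Delta_t=O(M_p/(TB))$. So~\eqref{eq:variance} holds, and Lemma~\ref{lem:suffix} proves the theorem.
\end{proof}

\subsection{Lower Bound}
\label{sec:Mp-lb}

\begin{theorem}
\label{thm:Mp-lb}
For the Gaussian kernel and every fixed real $p\ge2$, an $\alpha$-approximation to $M_p$ requires $\Omega(n)$ bits. This holds in dimension $O(\log n)$ if $p>2$, and in dimension $O(\log^3n)$ if $p=2$.
\end{theorem}

\noindent{\bf Proof intuition.\ }
In logarithmic dimension, one can place $m$ \emph{leaves} at distance $r$ from a center and at distance nearly $\sqrt2r$ from each other. If $f(\sqrt2r)\approx1/m$, the leaves have constant density, while the center has density about $m^{1-1/\kappa}$. When $p(1-1/\kappa)\ge1$, the center alone contributes about as much as all the leaves. When $\kappa=\infty$, a few copies of the center change the density of every leaf. In both cases the algorithm must remember which centers it has seen. The following lemma covers all profiles and both signs of $p$.

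\begin{lemma}
\label{lem:star}
Fix a profile $f$ and a real $p\ge-1$, $p\ne0$. Let $r>0$, $1<b<\sqrt2$ and an integer $m\ge2$ satisfy $a:=f(r)>0$ and $mf(br)\le1$. Define
$$
w_0:=1/a\quad(p<0),\qquad\qquad w_0:=\max\bigl\{1,\min\{1/a,\ m^{1-p}a^{-p}\}\bigr\}\quad(p>0).
$$
Then an $\alpha$-approximation to $M_p$ under $K_f$ requires $\Omega(m/w_0^{p+1})$ bits in dimension $O((2-b^2)^{-2}\log m)$, on streams of length at most $2m$ if $p>0$ and $O(m/a)$ if $p<0$. The constants depend only on $p$ and $\alpha$.
\end{lemma}

\begin{proof}
Draw $u_1,\ldots,u_m$ independently and uniformly from $\{\pm d^{-1/2}\}^d$. By Hoeffding's inequality and a union bound, for some $d=O((2-b^2)^{-2}\log m)$ there is an outcome in which all pairwise inner products are at most $1-b^2/2$. These unit vectors have pairwise distances at least $b$.

Let $C$ be a large constant, $w:=\lceil Cw_0\rceil$ and $N:=\lfloor m/(Cw^{p+1})\rfloor$. We may assume $N\ge1$, since otherwise the bound is trivial. The stream will have length $n:=m+Nw$, which is within the stated limits. Choose sites $c_1,\ldots,c_{2N}$ so far apart that points in the radius-$r$ balls around different sites have similarity at most $1/n$.

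We reduce from \Index. For each $j\in[N]$, Alice inserts $w$ copies of $c_{2j-X_j}$. Bob inserts the leaves $c_{2i-1}+ru_\ell$ for $\ell\in[m]$. Alice's points always have density at least $w$. If $X_i=0$, they have density at most $w+1$, and the leaves have density at most $3$. If $X_i=1$, the leaves have density at least $wa$, and the $w$ copies of $c_{2i-1}$ have density at least $ma$.

For $p>0$, this gives
\begin{align*}
X_i=0:&\quad M_p\le3^pm+Nw(2w)^p\le2\cdot3^pm,\\
X_i=1:&\quad M_p\ge\max\{m(wa)^p,\ w(ma)^p\}\ge\min\{C^p,C\}\,m .
\end{align*}
For $p<0$, it gives
\begin{align*}
X_i=0:&\quad M_p\ge3^pm\ge m/3,\\
X_i=1:&\quad M_p\le m(wa)^p+Nw^{p+1}\le(C^p+1/C)\,m .
\end{align*}
For $C$ large enough, the two cases differ by a factor greater than $\alpha^2$. Bob then learns $X_i$, so the space is $\Omega(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mp-lb}]
Let $m=\lfloor n/2\rfloor$. Take $b^2=p/(p-1)$ if $p>2$, and $b^2=2-1/\ln m$ if $p=2$. Choose $r$ with $f(br)=1/m$. Then $a=m^{-1/b^2}$ and $m^{1-p}a^{-p}=m^{1-p+p/b^2}\le e$. So Lemma~\ref{lem:star} applies with $w_0\le e$.
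\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) By Lemma~\ref{lem:transitive}, $K_f$ is $A$-transitive with constants independent of the dimension. For $p<0$, apply Theorem~\ref{thm:DI}. For $p>0$, apply Theorem~\ref{thm:Mp} with a packing exponent from Lemma~\ref{lem:packing}. If $p\le1$, take $\lambda=A$. If $p>1$, take $\lambda>\kappa$ so close to $\kappa$ that $p(1-1/\lambda)<1$. In each case, any $c<\gamma$ absorbs the factor $\log n$.

(ii) Suppose first that $\kappa=\infty$, and take $b=6/5$. If $f$ vanishes somewhere, let $r:=0.9\sup\{r':f(r')>0\}$. Then $f(r)>0=f(br)$, and Lemma~\ref{lem:star} gives a linear lower bound. Otherwise, since $\kappa_f(b)=\infty$, there is a sequence of radii $r\to\infty$ along which $\ln f(br)/\ln f(r)\to\infty$. With $m:=\lfloor1/f(br)\rfloor$, we have $m\to\infty$ and $w_0\le1/a=m^{o(1)}$. Lemma~\ref{lem:star} gives a bound of $m^{1-o(1)}$ bits on streams of length $m^{1+o(1)}$.

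Now suppose that $\kappa<\infty$ and $p(1-1/\kappa)\ge1$. Then $p>1$ and $\kappa>1$. Choose $\lambda\in(1,\kappa)$ with $1-p+p/\lambda\le\zeta/(p+1)$. By regularity, some $b\in(1,\sqrt2)$ has $\kappa_f(b)>\lambda$. So there are arbitrarily large $r$ with $f(br)\le a^\lambda$, where $a=f(r)$. For $m:=\lfloor a^{-\lambda}\rfloor$, we have $mf(br)\le1$ and $m^{1-p}a^{-p}=O(m^{1-p+p/\lambda})$. Thus $w_0=O(m^{\zeta/(p+1)})$, and Lemma~\ref{lem:star} gives $\Omega(m^{1-\zeta})$ bits on streams of length at most $2m$.

In all cases $b$ is a constant, so the dimension is $O(\log n)$.
\end{proof}

\section{Integer Moments for General Similarities}
\label{sec:general}

For a fixed integer $p\ge1$, we can drop radial symmetry, monotonicity and regularity, and we can treat each dimension separately. Write $P+kz$ for the stream $P$ followed by $k$ copies of $z$. Define the \emph{influence} of $K$ as
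$$
\iota(n):=\min\left\{1,\ \sup_{n\le|P|\le2n}\ \sup_{z\in\mathcal U}\ \frac{M_p(P+z)-M_p(P)}{M_p(P)}\right\}.
$$

\begin{theorem}
\label{thm:general}
Fix an integer $p\ge1$. The following bounds hold with constants independent of $K$.
\begin{enumerate}[label=(\roman*)]
\item For every similarity $K$, there is a one-pass algorithm that outputs a $(1+\eps,\delta)$-approximation to $M_p$ and stores $O(\eps^{-2}(1+n\iota(n))\log\frac1\delta)$ points.
\item Suppose that $K$ is a similarity on $\R^d$ that depends only on $x-y$ and tends to $0$ as $\norm{x-y}\to\infty$. Then an $\alpha$-approximation to $M_p$ on streams of at most $4n$ points requires $\Omega(n\iota(n)^2/\log n)$ bits.
\end{enumerate}
\end{theorem}

For the similarities in (ii), it follows that storing $n^{1-\Omega(1)}$ points suffices if $\iota(n)=n^{-\Omega(1)}$. Otherwise, $n^{1-o(1)}$ bits are necessary for infinitely many $n$.

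\medskip
\noindent{\bf Algorithmic overview.\ }
For integer $p$, the moment $M_p$ is a weighted count of stars with $p$ leaves, and we estimate it from a uniform sample, much as in~\cite{Zhang26a}. Our variance bound uses no geometry. If a few points lay in too many stars, then duplicating them would increase $M_p$ faster than the influence permits.

\subsection{Algorithm and Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Write $\iota=\iota(n)$ and $M=M_p(P)$. If $\iota=1$ we store the stream, so assume $\iota<1$. Give the tuple $(i,j_1,\ldots,j_p)\in[n]^{p+1}$ the weight $\prod_\ell K_{ij_\ell}$. For $S\subseteq[n]$, let $w_S$ be the total weight of the tuples whose set of entries is $S$. Then $M=\sum_Sw_S$, and only sets with $|S|\le p+1$ occur. Let $V_U:=\sum_{S\supseteq U}w_S$.

Put $k:=\lfloor\min\{1/\iota,\ n/(p+1)\}\rfloor$, and fix $U$ with $|U|\le p+1$. Append $k$ copies of $x_u$ for each $u\in U$, one point at a time. The length stays in $[n,2n]$, so the final moment is at most $(1+\iota)^{k(p+1)}M\le e^{p+1}M$. On the other hand, each original tuple containing $U$ yields $(k+1)^{|U|}$ tuples of the same weight, by choosing a copy of each $u\in U$. Different original tuples yield different new ones. Hence
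\begin{equation}
\label{eq:codegree}
V_U\le e^{p+1}(k+1)^{-|U|}M .
\end{equation}

The algorithm puts each position into $R$ independently with probability $q:=\min\{1,C\eps^{-2}/(k+1)\}$ and returns $\sum_{S\subseteq R}q^{-|S|}w_S$. This estimate is unbiased, and it is exact if $q=1$. If $q<1$, then by~\eqref{eq:codegree} its variance is
$$
\sum_{S,S'}w_Sw_{S'}\bigl(q^{-|S\cap S'|}-1\bigr)\le\sum_Sw_S\sum_{\emptyset\ne U\subseteq S}q^{-|U|}V_U\le\frac{(2e)^{p+1}}C\,\eps^2M^2 .
$$
Chebyshev's inequality gives the accuracy. The expected sample size is $nq=O(\eps^{-2}(1+n\iota))$.
\end{proof}

\subsection{Lower Bound}
\label{sec:general-lb}

In $k$-party disjointness, each player holds a subset of $[n]$. The sets are promised either to be pairwise disjoint, or to share one element and be otherwise disjoint. Deciding which case holds, with a small constant error probability, requires $\Omega(n/k)$ bits of total communication on a shared blackboard~\cite{Gro09}.

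\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Write $\iota=\iota(n)$, and let $k:=\lceil C/\iota\rceil$ for a large constant $C$. We may assume that $\iota\ge n^{-1/2}$ and that $n$ is large, so $k\le n$. Choose $P$ and $z$ with $n\le|P|\le2n$ and
$$
G:=M_p(P+z)-M_p(P)\ge\iota M_p(P)/2.
$$
Then $M^*:=M_p(P+z)$ satisfies $n\le M^*\le3G/\iota$. The map $\ell\mapsto M_p(P+\ell z)$ is a polynomial with nonnegative coefficients, so it is convex. Therefore $M_p(P+kz)\ge kG\ge CM^*/3$.

Choose vectors $v_1,\ldots,v_n$ such that points in different translates of $P\cup\{z\}$ by these vectors have similarity at most $1/(4n)$. The $k$ players announce the sizes of their sets, which fixes the stream length. Each player in turn inserts $z+v_j$ for every element $j$ of their set and passes on the memory state. Then, separately for each $j\in[n]$, the last player continues from the resulting state with the translate of $P$ by $v_j$. Each of these $n$ streams has at most $4n$ points, so similarities between different translates at most double any density.

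If the sets are disjoint, each of the streams has $M_p\le2^p(M^*+n)\le2^{p+1}M^*$. If they share the element $j$, then the $j$-th stream has $M_p\ge CM^*/3$. With $O(\log n)$ independent copies of the algorithm, the medians are $\alpha$-approximations for all $n$ streams with high probability. For $C$ large enough, this solves disjointness. An algorithm with $s$ bits of space thus yields a protocol with $O(ks\log n)$ bits, and $s=\Omega(n/(k^2\log n))$.
\end{proof}

\subsection{The Critical Dimension of the Gaussian Kernel}

The Gaussian moments with integer $p\ge3$ are sublinear in fixed dimension~\cite{Zhang26a} and linear in dimension $O(\log n)$ by Theorem~\ref{thm:Mp-lb}. We can now locate the transition. Let
$$
c_p:=\frac{2}{p^2\Lambda},\qquad\text{where}\quad\Lambda:=\ln\frac{4p^2}{(p+1)(3p-1)} .
$$
For example, $c_3\approx1.89$.

\begin{theorem}
\label{thm:critical}
Fix an integer $p\ge3$ and $\zeta\in(0,1)$, and consider the Gaussian kernel on $\R^d$. If $d\le(1-\zeta)c_p\ln n$, then a $(1+\eps,\delta)$-approximation to $M_p$ can be computed in one pass while storing $O(\eps^{-2}n^{1-\zeta/(p+1)}\log^pn\log\frac1\delta)$ points. If $d\ge c_p\ln n$, then an $\alpha$-approximation requires $\Omega(n/\log^{p+1}n)$ bits.
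\end{theorem}

This follows from Theorem~\ref{thm:general}, with $\lfloor n/4\rfloor$ in place of $n$ for the lower bound, and from the next lemma. Its proof is in Appendix~\ref{app:influence}.

\begin{lemma}
\label{lem:influence}
For the Gaussian kernel on $\R^d$ and a fixed integer $p\ge3$, we have
$\iota(n)=O\bigl((e^{d/c_p}/n)^{1/(p+1)}\log^pn\bigr)$. If $d\ge c_p\ln n$, then $\iota(n)=\Omega(\log^{-p/2}n)$.
\end{lemma}

\section{Conclusion}

In high dimensions, the decay index of a radial kernel decides which density statistics admit a polynomial saving in space in one pass. We have not determined the optimal exponents on the tractable side. For the Gaussian diversity index the exponent lies between $4/5$ and $48/49$, and for integer moments there is a gap between $n\iota^2$ and $n\iota$. It also remains open to characterize the diversity index for kernels that are not radial.

\appendix
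\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:influence}}
\label{app:influence}

Rescale so that $K(x,y)=e^{-\norm{x-y}^2/2}$. Put $\beta:=\frac{p-1}{2p}$, so that $1-\beta=\frac{p+1}{2p}$ and $e^{-\Lambda}=1-\beta^2$.

\begin{proof}[Proof of the upper bound]
Let $n\le|P|\le2n$ and $M:=M_p(P)\ge n$. All densities below refer to $P$. By the mean value theorem,
\begin{equation}
\label{eq:one-point}
M_p(P+z)-M\le(1+D(z))^p+p2^{p-1}\sum_iK(z,x_i)D_i^{p-1}.
\end{equation}
Split the sum at density $\theta:=M^{1/(p+1)}$. The terms with $D_i>\theta$ contribute at most $M/\theta=M^{p/(p+1)}$. For the others, apply~\eqref{eq:psd} with $a_i=D_i^{p-1}\mathbf 1[D_i\le\theta]$. The square of their contribution is at most
$$
\sum_{i,j}a_ia_jK_{ij}\le\sum_ia_i^2D_i\le\theta^{p-1}M=M^{2p/(p+1)}.
$$
So the sum in~\eqref{eq:one-point} is at most $2M^{p/(p+1)}\le2Mn^{-1/(p+1)}$.

To bound $D(z)$, let $\psi:=\E[\varphi(Y)]$, where $Y$ is normal with mean $z$ and covariance $v\,\mathrm{Id}$, and $v:=\beta/(1-\beta)$. Evaluating the Gaussian integrals gives
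$$
\langle\psi,\varphi(x)\rangle=(1+v)^{-d/2}K(z,x)^{1-\beta},\qquad\norm{\psi}^2=(1+2v)^{-d/2}.
$$
Note that $(1+v)^2/(1+2v)=e^\Lambda$. For $s\in(0,1]$, let $S:=\{j:K(z,x_j)\ge s\}$ and $m(s):=|S|$. Apply Cauchy--Schwarz to $\psi$ and $\sum_{j\in S}\varphi(x_j)$, and then H\"older's inequality:
$$
m(s)\,s^{1-\beta}\le e^{\Lambda d/4}\Bigl(\sum_{j\in S}D_j\Bigr)^{1/2}\le e^{\Lambda d/4}\,m(s)^\beta M^{1/(2p)} .
$$
Rearranging and raising to the power $2p$ gives $(s\,m(s))^{p+1}\le e^{p\Lambda d/2}M$. Using $m(s)\le2n$ for $s<1/(2n)$, we obtain
$$
D(z)=\int_0^1m(s)\,ds\le1+\ln(2n)\bigl(e^{p\Lambda d/2}M\bigr)^{1/(p+1)}.
$$
Since $p^2\Lambda/2=1/c_p$, it follows that $(1+D(z))^p/M=O\bigl((e^{d/c_p}/M)^{1/(p+1)}\log^pn\bigr)$. Substituting both estimates into~\eqref{eq:one-point} proves the bound.
\end{proof}

\begin{proof}[Proof of the lower bound]
By passing to a subspace, assume $d=\lfloor c_p\ln n\rfloor$, so that $e^{p^2\Lambda d/2}=\Theta(n)$. Let $\rho:=\beta/(1-\beta^2)$, and consider the sphere of radius $\sqrt{\rho d}$ around the origin. Its points have similarity $a:=e^{-\rho d/2}$ to the origin.

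For a fixed $x$ and a uniformly random $y$ on the sphere, $K(x,y)=e^{-\rho d(1-\xi)}$, where the cosine $\xi$ of their angle has probability density $O(\sqrt d)(1-\xi^2)^{(d-3)/2}$. The concave function $g(\xi):=-\rho(1-\xi)+\frac12\ln(1-\xi^2)$ is maximized at $\xi=\beta$. Hence
$$
\E_y[K(x,y)]=O\bigl(\sqrt d\,e^{(d-3)g(\beta)}\bigr)=O(\sqrt d\,\mu),\qquad\text{where}\quad\mu:=e^{dg(\beta)}=a^{(p+1)/p}e^{-\Lambda d/2}.
$$
Let $m:=\lceil(a/\mu)^p\rceil=\lceil a^{-1}e^{p\Lambda d/2}\rceil$. Then both $(ma)^p$ and $m(m\mu)^p$ are $\Theta(n)$. Moreover,
$$
m\mu\ge\exp\Bigl(\frac d{2p}\bigl(p(p-1)\Lambda-\rho\bigr)\Bigr)\longrightarrow\infty,
$$
because for $p\ge3$ we have $p(p-1)\Lambda\ge p(p-1)\beta^2=\frac12(p-1)^2\beta\ge2\beta>\rho$. In particular, $m\le n$ for large $n$.

Draw $m$ points independently and uniformly from the sphere. Given $x_i$, the quantity $D_i-1$ is a sum of independent variables in $[0,1]$ with total mean $O(\sqrt d\,m\mu)$. Expanding the $p$-th power gives $\E[D_i^p]=O((\sqrt d\,m\mu)^p)$. So some outcome has $M_p=O(d^{p/2}n)$. Pad it to length $n$ with points far from the sphere and from each other, which preserves this bound. Adding the origin then increases $M_p$ by at least $(ma)^p=\Omega(n)$. Therefore $\iota(n)=\Omega(d^{-p/2})=\Omega(\log^{-p/2}n)$.
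\end{proof}

\end{document}
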